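\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textsc{Remark}}

\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\rl}[1]{\lVert #1\rVert}

\title{A short proof that locally (co)Cartesian fibrations\\ are realisation fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Steinebrunner's additivity theorem for functors of weakly unital
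topological categories that are both locally Cartesian and locally coCartesian.
The proof constructs no degeneracies and uses no quasicategories.
It relies only on two classical properties of the geometric realisation of semi-simplicial spaces.
\end{abstract}

\section{Introduction}

The classifying space functor rarely takes a pullback of categories to a homotopy pullback of spaces.
Criteria which guarantee that it does are a useful source of fiber sequences.
For applications to cobordism categories they have to cover topological categories
whose units exist only up to homotopy.
The following notion goes back to Rezk \cite{Rez14};
the remaining terminology is recalled in section~\ref{sec:top}.

\begin{defn}\label{defn:rf}
A weakly unital functor $P:\mcE\to\mcB$ is a \emph{realisation fibration} if the square
\[
\begin{tikzcd}
B(\mcC\times_\mcB\mcE)\ar[r]\ar[d] & B\mcE\ar[d,"BP"]\\
B\mcC\ar[r,"BF"] & B\mcB
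\end{tikzcd}
\]
is homotopy Cartesian whenever $\mcC$ is a fibrant weakly unital topological category
and $F$ is a weakly unital functor.\footnote{Fibrancy of $\mcC$ is explicit in \cite[Theorem 2.3]{St21}.
It is tacit in \cite{Stb22}, where the proof treats the nerve of $\mcC$ as a semi-Segal space.
Example~\ref{ex:nonfibrant} shows that the theorem is false if nothing of the kind is assumed.}
\end{defn}

Steimle \cite{St21} established this property for functors that are Cartesian and coCartesian.
Steinebrunner showed that the local versions of these conditions suffice.
The purpose of this paper is to give a simpler proof of his result.

\begin{mainthm}[Steinebrunner \cite{Stb22}]
Suppose that $\mcE$ and $\mcB$ are weakly unital topological categories and that $\mcB$ is fibrant.
Every weakly unital local fibration $P:\mcE\to\mcB$ that is both locally Cartesian and
locally coCartesian is a realisation fibration.
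\end{mainthm}

For ordinary categories the two kinds of fiber transport are adjoint, and the theorem follows from
the corollary to Quillen's Theorem~B \cite[\S1]{Qui73}. The difficulty in general is the lack of units:
without them an object of $\mcB$ does not even come with a fiber category.
The proof in \cite{Stb22} follows \cite{St21} in building a coherent system of units.
It replaces the nerves by Reedy fibrant ones, forgets their topology, and equips the result with
degeneracies by the main theorem of \cite{St18}. The hypotheses are carried through these steps with the
help of Harpaz's theory of quasi-units \cite{Har15} and a cubical pasting lemma.
One then concludes by Theorem~A for quasicategories \cite{Lur09} and a criterion of Waldhausen \cite{Wal85}.
Other ways of passing from weak units to coherent ones are available \cite{Hau21,Old26},
but these too are substantial theorems.

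We avoid this passage altogether. The proof needs a coherent unit only at a \emph{terminal object of a slice},
and there it comes for free, since the endomorphisms of a terminal object form a contractible space.
Over a base with a terminal object, the locally Cartesian and locally coCartesian lifts are universal arrows,
and a single diagram shows that each fiber is equivalent to the total space (Key-Lemma~\ref{lem:key}).
Quillen's argument for Theorem~B then finishes the proof.

Several of the tools are borrowed. The comma construction and its use in the last step are due to
Quillen \cite{Qui73}. Ebert and Randal-Williams \cite{ERW19} adapted them to non-unital topological categories,
using the formulation of Theorem~B by Blumberg and Mandell \cite{BM11},
and Sun \cite{Sun24} adapted them to semi-Segal spaces.
The argument for lemma~\ref{lem:terminal} appears in the proof of \cite[Lemma 5.3]{St21}.
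Regarding a locally coCartesian lift as an initial object goes back to Quillen's treatment of
precofibred categories, and it also underlies the Key-Lemma of \cite{Stb22}.
What we add is the reduction to terminal objects and the proof of Key-Lemma~\ref{lem:key},
which together make the construction of units unnecessary.
Apart from elementary properties of homotopy pullbacks, the only result quoted in the proof of the
Main Theorem is fact~\ref{fact:real}.

\subsection*{Structure of the paper}
Section~\ref{sec:comma} sets up comma objects and shows that universal arrows give rise to equivalences.
Section~\ref{sec:sS} contains the Key-Lemma and proves the theorem for semi-Segal spaces.
The Main Theorem follows in section~\ref{sec:top} by taking nerves.
Section~\ref{sec:qcat}, which is not needed for the rest, recovers the version for quasicategories.

\section{Comma objects and universal arrows}\label{sec:comma}

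``Equivalence'' and ``contractible'' are always meant in the weak sense.
In this section and the next we work in the homotopy theory of spaces:
\emph{all pullbacks and fibers are homotopy pullbacks and homotopy fibers},
formed level-wise for semi-simplicial spaces.
A point \emph{over} $b$ is a point of the homotopy fiber at $b$.
We write $\rl{-}$ for the geometric realisation of (bi-)semi-simplicial spaces.

\begin{fact}[{\cite{Seg74}, \cite[Theorems 2.2 and 2.12]{ERW19}}]\label{fact:real}
Let $U\to V$ be a map of semi-simplicial spaces.
\begin{itemize}
\item[(i)] If each $U_n\to V_n$ is an equivalence, then so is $\rl U\to\rl V$.
\item[(ii)] Suppose that every face map induces equivalences
$\fib_\sigma(U_n\to V_n)\to\fib_{d_k\sigma}(U_{n-1}\to V_{n-1})$ for all $\sigma\in V_n$.
Then $\fib_v(U_0\to V_0)\to\fib_v(\rl U\to\rl V)$ is an equivalence for all $v\in V_0$.
\end{itemize}
\end{fact}

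A familiar consequence is that if $V$ is augmented over a space $K$, then for $k\in K$
\begin{equation}\label{eq:fib}
\rl{\fib_k(V_\bullet\to K)}\;\simeq\;\fib_k(\rl V\to K).
\end{equation}
To see this, apply (ii) to $U=\fib_k(V_\bullet\to K)$. It shows that the natural map from left to right,
which lies over $\rl V$, is an equivalence on the fiber at each vertex.
Every path-component of $\rl V$ contains a vertex.

\begin{defn}
A \emph{semi-Segal space} is a semi-simplicial space $X$ for which the maps
$X_n\to X_1\times_{X_0}\dots\times_{X_0}X_1$ are equivalences for $n\ge2$.
Its \emph{objects} are the points of $X_0$, and its \emph{mapping spaces} $X(x,y)$ are the fibers of
$(d_1,d_0):X_1\to X_0^2$. \emph{Composition} is the map
\[
X(y,z)\times X(x,y)\simeq\fib_{(x,y,z)}(X_2\to X_0^3)\xrightarrow{\ d_1\ }X(x,z).
\]
We write $f_*$ and $f^*$ for post- and pre-composition with $f$.
An object $t$ is \emph{terminal} if $X(x,t)$ is contractible for all $x$, including $x=t$.
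\end{defn}

Limits commute with each other, so a pullback of semi-Segal spaces is a semi-Segal space,
and its mapping spaces and composition maps are the pullbacks of those of the factors.

\begin{defn}
Let $A\xrightarrow{i}X\xleftarrow{j}B$ be maps of semi-Segal spaces and let $\sigma\in X_n$.
The \emph{comma object} $A\dn B$ and the \emph{slice} $A/\sigma$ are the bi-semi-simplicial space and the
semi-simplicial space
\[
(A\dn B)_{m,n}=A_m\times_{X_m}X_{m+1+n}\times_{X_n}B_n,
\qquad
(A/\sigma)_m=A_m\times_{X_m}X_{m+1+n}\times_{X_n}\{\sigma\}.
\]
The pullbacks use the front $m$-face and the back $n$-face of an $(m+1+n)$-simplex.
\end{defn}

Note that $A/\sigma\simeq A\times_X(X/\sigma)$, and that there are projections
$\rl A\leftarrow\rl{A\dn B}\to\rl B$, natural in the diagram $A\to X\leftarrow B$.

Let $x$ be the first vertex of $\sigma$. The Segal condition for $X$ gives
\begin{equation}\label{eq:slice}
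(A/\sigma)_m\;\simeq\;(A/x)_m\;\simeq\;A_m\times_{A_0}(A/x)_0,
\end{equation}
where $A_m\to A_0$ is the last vertex. Hence $A/\sigma\to A/x$ is a level-wise equivalence over $A$,
and $A/x$ inherits the Segal condition from $A$.
Its objects are the pairs $(a,f)$ with $a\in A_0$ and $f\in X(ia,x)$.
By the case $m=1$ of \eqref{eq:slice}, an edge with target $(a,f)$ amounts to an edge $h:a'\to a$ of $A$,
and its source is $(a',f\circ ih)$. Therefore
\begin{equation}\label{eq:maps}
(A/x)\big((a',f'),(a,f)\big)\;\simeq\;\fib_{f'}\big(f_*\circ i:A(a',a)\to X(ia',x)\big).
\end{equation}

\begin{defn}
A \emph{universal arrow from $A$ to $x$} is a pair $(a,f:ia\to x)$ such that
$f_*\circ i:A(a',a)\to X(ia',x)$ is an equivalence for all $a'\in A_0$.
Dually, a \emph{universal arrow from $x$ to $B$} is a pair $(b,f:x\to jb)$ such that
$f^*\circ j:B(b,b')\to X(x,jb')$ is an equivalence for all $b'\in B_0$.
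\end{defn}

By \eqref{eq:maps}, a universal arrow from $A$ to $x$ is the same as a terminal object of $A/x$.

\begin{lem}\label{lem:terminal}
If a semi-Segal space $D$ has a terminal object $t$, then $\rl D$ is contractible.
\end{lem}
\begin{proof}
By \eqref{eq:slice} the fibers of $(D/t)_m\to D_m$ are of the form $D(d,t)$.
So $\rl{D/t}\to\rl D$ is an equivalence by fact~\ref{fact:real}(i).
This map is also homotopic to the constant map at $t$: an $m$-simplex of $D/t$ is an $(m+1)$-simplex of $D$
with last vertex $t$, and we slide its front face linearly to that vertex.
\end{proof}

\begin{lem}\label{lem:universal}
Let $A\xrightarrow{i}X\xleftarrow{j}B$ be maps of semi-Segal spaces.
\begin{itemize}
\item[(i)] If for each $b\in B_0$ there is a universal arrow from $A$ to $jb$,
then $\rl{A\dn B}\to\rl B$ is an equivalence.
\item[(ii)] If for each $a\in A_0$ there is a universal arrow from $ia$ to $B$,
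then $\rl{A\dn B}\to\rl A$ is an equivalence.
\end{itemize}
\end{lem}
\begin{proof}
The two statements are dual, so we prove (i). Let $\beta\in B_n$ have first vertex $b$.
By \eqref{eq:fib} and \eqref{eq:slice} the fiber of $\rl{(A\dn B)_{\bullet,n}}\to B_n$ at $\beta$ is
$\rl{A/j\beta}\simeq\rl{A/jb}$. This is contractible by lemma~\ref{lem:terminal}.
Now realise in the variable $n$ and use fact~\ref{fact:real}(i).
\end{proof}

\section{Realisation fibrations of semi-Segal spaces}\label{sec:sS}

This section proves the following statement, whose terms we define below.

\begin{thm}[Main Theorem for semi-Segal spaces]\label{thm:sS}
Let $Z\xrightarrow{F}Y\xleftarrow{p}X$ be weakly unital maps between weakly unital semi-Segal spaces.
If $p$ is locally Cartesian and locally coCartesian, then
\[
\begin{tikzcd}
\rl{Z\times_YX}\ar[r]\ar[d] & \rl X\ar[d]\\
\rl Z\ar[r] & \rl Y
\end{tikzcd}
\]
is homotopy Cartesian.
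\end{thm}

\begin{defn}
A \emph{weak unit} at $x\in X_0$ is a point $u\in X(x,x)$ such that
$u_*:X(w,x)\to X(w,x)$ and $u^*:X(x,w)\to X(x,w)$ are homotopic to the identity for all $w$.
A semi-Segal space is \emph{weakly unital} if each object has a weak unit,
and a map is \emph{weakly unital} if it preserves weak units.
\end{defn}

If $x$ has a weak unit, then the weak units at $x$ form exactly one path-component of $X(x,x)$.
Indeed, the condition is invariant under paths, and any two weak units satisfy $u\simeq u\circ u'\simeq u'$.
A weak unit at $x$ is a universal arrow both from $X$ to $x$ and from $x$ to $X$.

\begin{defn}\label{defn:lcart}
Let $p:X\to Y$ be a map of semi-Segal spaces with $Y$ weakly unital.
Given objects $x,y$ over $a,b$ and $g\in Y(a,b)$, the space of \emph{lifts} of $g$ is
\[
X(x,y)_g:=\fib_g\big(X(x,y)\to Y(a,b)\big).
\]
Let $u$ and $v$ be weak units at $a$ and $b$. A lift $f\in X(x,y)_g$ is
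\begin{itemize}
\item \emph{locally Cartesian} if $f_*:X(x',x)_u\to X(x',y)_{g\circ u}$ is an equivalence for all $x'$ over $a$;
\item \emph{locally coCartesian} if $f^*:X(y,y')_v\to X(x,y')_{v\circ g}$ is an equivalence for all $y'$ over $b$.
\end{itemize}
The map $p$ is \emph{locally Cartesian} if every $g:a\to b$ has a locally Cartesian lift ending at any given
$y$ over $b$. It is \emph{locally coCartesian} if every $g$ has a locally coCartesian lift starting at any given
$x$ over $a$.
\end{defn}

\begin{rem}
In \cite[section 4]{Stb22} the condition on $f$ is phrased as a single equivalence, between
$\fib_u((X/x)_0\to(Y/a)_0)$ and $\fib_{g\circ u}((X/y)_0\to(Y/b)_0)$.
That map lies over $\fib_a(X_0\to Y_0)$, and its fiber at $x'$ is the map $f_*$ above.
So the two conditions agree.
\end{rem}

\subsection{Bases with a terminal object}

Fix $p:X\to Y$ as in theorem~\ref{thm:sS}. For a map $D\to Y$ we write $X_{|D}:=D\times_YX$.

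\begin{defn}
A \emph{cone} is a map of semi-Segal spaces $\varphi:D\to Y$ such that $D$ has a terminal object $t$
and $\varphi$ sends $D(t,t)$ to weak units.
A \emph{map of cones} is any map over $Y$; it need not preserve terminal objects.
A cone is a \emph{point} if all the spaces $D_n$ are contractible.
\end{defn}

A point is thus an object of $Y$ with a coherent unit, and pulling $X$ back to it gives the fiber of $p$.

\begin{lem}\label{lem:cones}
\leavevmode
\begin{itemize}
\item[(i)] Every cone $D$ receives a map from a point $T$ that sends the object of $T$ to $t$.
\item[(ii)] Let $F:Z\to Y$ be a weakly unital map of weakly unital semi-Segal spaces.
Then $Z/\tau\to Z\to Y$ is a cone for every $\tau\in Z_n$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The spaces $T_n:=\fib_{(t,\dots,t)}(D_n\to D_0^{n+1})$ form a semi-simplicial space over $D$.
By the Segal condition $T_n\simeq D(t,t)^n$, which is contractible.

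(ii) By \eqref{eq:slice} we may assume that $\tau$ is a vertex $z$.
A weak unit $u$ at $z$ is a universal arrow, so $(z,u)$ is terminal in $Z/z$.
By \eqref{eq:maps} each endomorphism of $(z,u)$ projects to some $h\in Z(z,z)$ with $u\circ h\simeq u$.
Since also $u\circ h\simeq h$, the morphism $h$ is a weak unit, and hence so is $F(h)$.
\end{proof}

The next lemma is the only place where the lifting hypotheses on $p$ are used.

\begin{lem}[Key-Lemma]\label{lem:key}
Every map of cones $S\to D$ induces an equivalence $\rl{X_{|S}}\to\rl{X_{|D}}$.
\end{lem}
\begin{proof}
The cone $S$ receives a map from a point, so by $2$-out-of-$3$ it suffices to treat the case where $S$
itself is a point. Let $T\to D$ be the point at $t$ from lemma~\ref{lem:cones}(i).
Forming comma objects in $X_{|D}$ gives a commutative diagram
\[
\begin{tikzcd}
{\rl{X_{|S}}}\ar[d] & {\rl{X_{|S}\dn X_{|T}}}\ar[l,"(1)"']\ar[r,"(3)"]\ar[d] & {\rl{X_{|T}}}\ar[d,equal]\\
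{\rl{X_{|D}}} & {\rl{X_{|D}\dn X_{|T}}}\ar[l,"(2)"']\ar[r,"(4)"] & {\rl{X_{|T}}}.
\end{tikzcd}
\]
It is enough to show that the four horizontal maps are equivalences.
We do so by exhibiting the universal arrows required by lemma~\ref{lem:universal}.

First we identify the mapping spaces. Let $\varphi:D\to Y$ be the structure map and let $s\in D_0$ be the image of the
object of $S$. Put $a=\varphi s$ and $b=\varphi t$. The edges of $S$ and $T$ map to weak units $u$ at $a$
and $v$ at $b$. For $d\in D_0$ let $g_d:\varphi d\to b$ be the image of a point of the contractible space $D(d,t)$.
An object of $X_{|D}$ is a pair $(d,x)$ with $x$ over $\varphi d$.
The objects of $X_{|S}$ and $X_{|T}$ are the objects of $X$ over $a$ and over $b$, respectively.
As $S_1$, $T_1$ and $D(d,t)$ are contractible, we have
\[
X_{|S}(x',x)\simeq X(x',x)_u,\qquad
X_{|T}(y,y')\simeq X(y,y')_v,\qquad
X_{|D}\big((d,x),(t,y)\big)\simeq X(x,y)_{g_d},
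\]
and composition between these spaces is induced by composition in $X$.

\emph{The maps (1) and (2).} Given an object $(d,x)$ of $X_{|D}$, choose a locally coCartesian lift
$f:x\to y$ of $g_d$. By definition $f^*:X(y,y')_v\to X(x,y')_{g_d}$ is an equivalence for all $y'$ over $b$.
So $f$ is a universal arrow from $(d,x)$ to $X_{|T}$.

\emph{The map (3).} Given $y$ over $b$, choose a locally Cartesian lift $f:x\to y$ of $g_s$.
By definition $f_*:X(x',x)_u\to X(x',y)_{g_s}$ is an equivalence for all $x'$ over $a$.
So $f$ is a universal arrow from $X_{|S}$ to $(t,y)$.

\emph{The map (4).} Given $y$ over $b$, choose a weak unit $e$ at $y$ in $X$.
Both $p(e)$ and $g_t$ are weak units at $b$, so they are joined by a path.
Hence $e$ lifts to an endomorphism of $(t,y)$ in $X_{|D}$.
Post-composition with this endomorphism is a self-map of
\[
X_{|D}\big((d,x),(t,y)\big)\simeq D(d,t)\times_{Y(\varphi d,b)}X(x,y)
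\]
induced by an equivalence on each of the three terms.
So it is a universal arrow from $X_{|D}$ to $(t,y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sS}}

\begin{proof}
Write $X'=Z\times_YX$, and form the comma objects $X\dn Y$ in $Y$ and $X'\dn Z$ in $Z$.
Realising them in the first variable gives semi-simplicial spaces $R$ and $R'$ with
$R_n=\rl{(X\dn Y)_{\bullet,n}}$ and $R'_n=\rl{(X'\dn Z)_{\bullet,n}}$.
These fit into the square on the left, whose realisation is the square on the right:
\begin{equation}\label{eq:squares}
\begin{tikzcd}
R'\ar[r]\ar[d] & R\ar[d]\\
Z\ar[r,"F"] & Y
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\rl{X'\dn Z}\ar[r]\ar[d] & \rl{X\dn Y}\ar[d]\\
\rl Z\ar[r] & \rl Y.
\end{tikzcd}
\end{equation}
By \eqref{eq:fib}, for $\sigma\in Y_n$ and $\tau\in Z_n$ we have
\[
\fib_\sigma(R_n\to Y_n)\simeq\rl{X/\sigma}\simeq\rl{X_{|Y/\sigma}},
\qquad
\fib_\tau(R'_n\to Z_n)\simeq\rl{X'/\tau}\simeq\rl{X_{|Z/\tau}}.
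\]
On these fibers the face maps of $R$, the face maps of $R'$, and the map $R'\to R$ are induced by
\[
Y/\sigma\to Y/d_k\sigma,\qquad Z/\tau\to Z/d_k\tau,\qquad Z/\tau\to Y/F\tau.
\]
All three are maps of cones by lemma~\ref{lem:cones}(ii), so they induce equivalences by the Key-Lemma.
The first two show that fact~\ref{fact:real}(ii) applies to $R\to Y$ and to $R'\to Z$.
Thus the vertical fibers of the right square in \eqref{eq:squares} at $z\in Z_0$ and at $Fz$ are
$\rl{X_{|Z/z}}$ and $\rl{X_{|Y/Fz}}$, and the third map shows that the comparison between them is an equivalence.
Every path-component of $\rl Z$ contains a vertex, so the right square is homotopy Cartesian.

It remains to compare this square with the one in the theorem. The projections of the comma objects give a
commutative diagram
\[
\begin{tikzcd}
\rl X\ar[d,"p"'] & \rl{X\dn Y}\ar[l,"\mathrm{pr}_1"']\ar[r,equal]\ar[d,"p"] & \rl{X\dn Y}\ar[d,"\mathrm{pr}_2"]\\
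\rl Y & \rl{Y\dn Y}\ar[l,"\mathrm{pr}_1"']\ar[r,"\mathrm{pr}_2"] & \rl Y.
\end{tikzcd}
\]
Its horizontal maps are equivalences by lemma~\ref{lem:universal}, since the weak units of $Y$ are universal arrows.
The same holds for the corresponding diagram for $X'\to Z$, which maps to this one by naturality.
Hence the square in the theorem is equivalent to the right square in \eqref{eq:squares}.
\end{proof}

\section{Realisation fibrations of weakly unital topological categories}\label{sec:top}

We now recall the terms used in the Main Theorem, following \cite{St21,Stb22},
and deduce it from theorem~\ref{thm:sS}. In this section pullbacks are strict.

\begin{defn}
A \emph{non-unital topological category} $\mcC$ consists of spaces $\mcC_0$ and $\mcC_1$ of objects and morphisms,
continuous source and target maps, and a continuous associative composition.
Its nerve $N\mcC$ is a semi-simplicial space, and $B\mcC=\rl{N\mcC}$.
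The hom-spaces $\mcC(x,y)$ are the strict fibers of $\mcC_1\to\mcC_0^2$, and $\mcC$ is \emph{fibrant}
if this map is a Serre fibration.
A functor $P:\mcE\to\mcB$ is a \emph{local fibration} if $\mcE_0\to\mcB_0$ and
$\mcE_1\to\mcE_0^2\times_{\mcB_0^2}\mcB_1$ are Serre fibrations.

An endomorphism is a \emph{weak unit} if composing with it on either side is homotopic to the identity
on every hom-space. A category is \emph{weakly unital} if each object has a weak unit,
and a functor is \emph{weakly unital} if it preserves weak units.
\end{defn}

\begin{defn}\label{defn:lcart-top}
Let $P:\mcE\to\mcB$ be weakly unital. A morphism $f:x\to y$ of $\mcE$ is \emph{locally Cartesian} if,
for each $x'$ with $Px'=Px$ and each weak unit $u$ at $Px$, it induces an equivalence of homotopy fibers
\[
f_*:\ \operatorname{hofib}_u\big(\mcE(x',x)\to\mcB(Px,Px)\big)\longrightarrow
\operatorname{hofib}_{Pf\circ u}\big(\mcE(x',y)\to\mcB(Px,Py)\big).
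\]
The functor $P$ is \emph{locally Cartesian} if, for each object $y$, every morphism with target $Py$ is the image of a
locally Cartesian morphism with target $y$. The dual condition defines \emph{locally coCartesian} functors.
\end{defn}

\begin{proof}[Proof of the Main Theorem]
Let $F:\mcC\to\mcB$ be as in definition~\ref{defn:rf}.
The category $\mcE$ is fibrant, because $\mcE_1\to\mcE_0^2\times_{\mcB_0^2}\mcB_1\to\mcE_0^2$ is a composite of
Serre fibrations. In a fibrant category the strict pullbacks and fibers that define the nerve and the hom-spaces
are homotopy pullbacks and homotopy fibers. So $N\mcC$, $N\mcB$ and $N\mcE$ are semi-Segal spaces
with the given hom-spaces and composition. Weak units of the categories are weak units of the nerves,
and so represent the unique path-component of such. Hence the three nerves and the maps $NF$ and $NP$ are weakly unital.

Since $\mcE_0\to\mcB_0$ is a Serre fibration, its strict fibers are equivalent to its homotopy fibers.
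The conditions in definition~\ref{defn:lcart} are invariant under paths, so it suffices to test them on objects in the
strict fibers and on morphisms in the strict hom-spaces. There they are the conditions of definition~\ref{defn:lcart-top}.
Thus $NP$ is locally Cartesian and locally coCartesian.

Finally, $N_nP$ is a Serre fibration, since it factors as
\[
N_n\mcE\longrightarrow\mcE_0^{n+1}\times_{\mcB_0^{n+1}}N_n\mcB\longrightarrow N_n\mcB,
\]
and these two maps are base changes of powers of the two maps in the definition of a local fibration.
So $N(\mcC\times_\mcB\mcE)$ is the level-wise homotopy pullback of $N\mcC\to N\mcB\leftarrow N\mcE$,
and theorem~\ref{thm:sS} gives the claim.
\end{proof}

Fibrancy of $\mcC$ served only to make $NF$ a weakly unital map of weakly unital semi-Segal spaces.
It cannot simply be omitted.

\begin{ex}\label{ex:nonfibrant}
Let $\mcB=*$ and let $\mcE$ be the group $\mathbb Z$, viewed as a category with one object.
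Then $\mcE\to\mcB$ satisfies the hypotheses of the Main Theorem.
Let $\mcC$ have object space $[0,1]$ and only identity morphisms, but give $\mcC_1$ the discrete topology.
This category is weakly unital and not fibrant.
The space $B\mcC$ is an interval with a contractible complex attached at each point, so it is contractible.
The space $B(\mcC\times\mcE)$ is an interval with a copy of $B\mathbb Z\simeq S^1$ attached at each point.
It retracts onto the union of the interval and two of these copies, so its fundamental group is non-abelian.
Hence it is not equivalent to $B\mcC\times B\mcE\simeq S^1$.
\end{ex}

\section{An application: the version for quasicategories}\label{sec:qcat}

The following statement is the first step of the proof in \cite{Stb22}.
We have not needed it, but it also follows from the Key-Lemma by standard comparison results.

\begin{cor}[{\cite[Theorem 2.1]{Stb22}}]
Let $K\to L$ be a locally Cartesian and locally coCartesian fibration of simplicial sets.
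Then its pullback along any map $L'\to L$ realises to a homotopy pullback.
\end{cor}
\begin{proof}
Waldhausen's criterion (\cite[Lemma 1.4.B]{Wal85}, \cite[Lemma 3.4]{St21}) says that the conclusion holds if,
for every simplex $\Delta^n\to L$, the fibers over the first and last vertex include into $\Delta^n\times_LK$
by weak homotopy equivalences. To check this we may assume that $L=\Delta^n$, so that $K$ is a quasicategory.

Let $X_m$ be the maximal Kan complex in $\operatorname{Fun}(\Delta^m,K)$.
By \cite{JT07} this defines a Segal space with the same mapping spaces and, naturally in $K$,
the same weak homotopy type as $K$. It maps to the level-wise discrete Segal space $Y=\Delta^n$,
and its pullback to a vertex $\Delta^0\to\Delta^n$ is the Segal space of the corresponding fiber of $K$.
By the description of (co)Cartesian edges in terms of mapping spaces \cite[Proposition 2.4.4.3]{Lur09},
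the map $X\to Y$ is locally Cartesian and locally coCartesian in the sense of definition~\ref{defn:lcart}.
Each vertex $\Delta^0\to\Delta^n$ is a map of cones, so the Key-Lemma applies.
\end{proof}

\end{document}
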